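\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\calclayout
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\pD}{{}^{p}\!D}
\newcommand{\ra}{\rightarrow}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\cl}{cl}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\title{Sharp bounds for exceptional loci of hypersurface sections}
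\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Let $\phi:X\ra\PP^n$ be a morphism of varieties in any characteristic. We study the hypersurfaces $H$ of degree $d$ for which the Gysin map from $\phi^{-1}(H)$ to $X$ violates the Lefschetz theorem at least $c$ steps into the Lefschetz range. By a theorem of Raskin and Smith, they have codimension at least $c$. We replace $c$ by the optimal bound $\binom{d+c-1}{d}$. For large $d$ we find the optimal bound in terms of the fiber dimensions of $\phi$, and show that every family of small codimension comes from linear spaces. For a subvariety of dimension $m$ this bound has order $d^{\lceil (m+c-1)/2\rceil}$. The proof uses tensor powers of the Fourier--Deligne transform.
\end{abstract}
\maketitle

\section{Introduction and statement of results}

The purpose of this note is to strengthen a theorem of Raskin and Smith, which we begin by stating. Let $k$ be a separably closed field, $\ell$ a prime invertible in $k$, and $\Lambda$ the ring of integers modulo a power of $\ell$. Let $X$ be a nonempty separated $k$-scheme of finite type with a morphism $\phi:X\ra\PP^n$, and put $r=\dim X\times_{\PP^n}X$. Every hypersurface $H\subset\PP^n$ gives Gysin maps
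\begin{equation}\label{gysin}
H^{q-2}_c(\phi^{-1}(H),\Lambda(-1))\ra H^q_c(X,\Lambda).
\end{equation}
For $c\geq1$, call $H$ \emph{$c$-exceptional} unless \eqref{gysin} is bijective for all $q>r+c$ and surjective for $q=r+c$. Let $Z_{c,d}$ be the closure of the set of $c$-exceptional hypersurfaces in the projective space of hypersurfaces of degree $d$.

\begin{theorem}[\cite{RS21}, Theorem 1.2]\label{RS}
For every $c\geq 1$, we have $\codim Z_{c,1}\geq c$.
\end{theorem}

Composing $\phi$ with a Veronese embedding, one deduces that $\codim Z_{c,d}\geq c$ for all $d$. Our first result gives the best bound that depends only on $c$ and $d$.

\begin{theorem}\label{alldegrees}
For all $c,d\geq1$,
\[
\codim Z_{c,d}\geq\binom{d+c-1}{d}.
\]
Equality holds when $\phi$ is the inclusion of a linear space $\PP^{c-1}\subsetneq\PP^n$.
\end{theorem}

In particular Theorem \ref{RS} is sharp for hyperplanes. When $d$ is large, however, much more is true for most $\phi$. Let $m=\dim\overline{\phi(X)}$ and write
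\[
r+c-1=2\delta-\epsilon,\qquad \epsilon\in\{0,1\}.
\]
If $\dim X<\delta$, no hypersurface is $c$-exceptional. Otherwise, let $s$ be the least dimension of a closed subvariety $Y\subset\PP^n$ with $\dim\phi^{-1}(Y)\geq\delta$. One always has $s\geq c-1+\epsilon$, and $s=0$ only if $c=1$ and $\phi$ has a fiber of dimension $r/2$. If $\phi$ is quasi-finite, then $r=m$ and $s=\lceil(m+c-1)/2\rceil$.

\begin{theorem}\label{main}
Suppose that $s\geq1$ and $d\geq(11m)^{s+1}$, and set
\[
\beta=\binom{d+s}{s}-\epsilon\binom{\lfloor d/\ell\rfloor+s}{s}.
\]
\begin{enumerate}
\item[(a)] We have $\codim Z_{c,d}\geq\beta-(s+1)(s+1-c-\epsilon)$.
\item[(b)] For every $c$-exceptional $H$ of degree $d$ outside a closed set of codimension greater than $\frac54\beta$, there is an $s$-plane $L$ with $\dim\phi^{-1}(L)\geq\delta$ such that either $L\subset H$, or $\epsilon=1$ and $H\cap L^\circ$ is $\ell$ times a divisor on $L^\circ$.
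\end{enumerate}
Here $L^\circ$ is the largest open subset of $L$ on which all the sheaves $R^j\phi_!\FF_\ell|_L$ are lisse.
\end{theorem}

The bound in (a) is attained for every triple $(r,c,s)$ that occurs, every $\ell$ and every large $d$, by a projection $\Aff^m\times\Aff^b\ra\Aff^m\subset\PP^n$ (Proposition \ref{sharp}). Already for $c=1$ and a subvariety of dimension $m$, it has order $d^{\lceil m/2\rceil}$, whereas Theorem \ref{RS} gives $1$.

The identity map of $\PP^m$ is an interesting special case. In the next statement, $Z_{c,d}$ contains every hypersurface with $\dim H^{2s}(H,\FF_\ell)>1$, whatever its singularities.

\begin{corollary}\label{defect}
Let $\phi$ be the identity of $\PP^m$, let $m/2\leq s<m$, and put $c=2s+1-m$. If $d\geq(11m)^{s+1}$, then the hypersurfaces containing an $s$-plane form an irreducible component of $Z_{c,d}$ of codimension $\binom{d+s}{s}-(s+1)(m-s)$. All other components have codimension greater than $\frac54\binom{d+s}{s}$.
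\end{corollary}

\begin{remark}
One might hope that Theorem \ref{main}(a) holds for all $d\geq3$. It does not: by Proposition \ref{cones}, for each fixed $d\geq3$ it fails for $\PP^m$ when $m$ is even and large. So some lower bound on $d$ that grows with $m$ is needed. We do not determine the least such bound, nor the optimal codimension in terms of $s$ for the degrees below ours.
\end{remark}

Our approach is to view the cone of the Gysin map as a Fourier transform, which we do in Section 2. Theorem \ref{alldegrees} is proved in Section 3 by induction on $c+d$. The heart of the paper is Theorem \ref{localization} in Section 4. It uses a high tensor power of the Fourier transform to show that an exceptional hypersurface moving in a large family is already exceptional on a closed set with small Hilbert function. We deduce Theorem \ref{main} in Section 5 and give the examples in Section 6.

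\subsection{Past results}
Let $X\subset\PP^n$ be closed and integral of dimension $m\geq2$. Benoist \cite[Th\'eor\`eme 1.4]{Ben11} proved that the hypersurfaces whose intersection with $X$ is not an irreducible, generically reduced divisor have codimension at least $m-1$ if $d=1$, and at least $\binom{d+m-1}{d}-m$ if $d\geq2$. His result for hyperplanes was extended to morphisms by Poonen--Slavov \cite{PS20}, to linear sections of higher codimension by Kmentt--Shute \cite{KS21}, and to lower cohomological degrees by Theorem \ref{RS}. For $d\geq2$, his bound is the number in Theorem \ref{main}(a) with $c=s=m-1$. Thus Theorem \ref{main} carries that part of his theorem to all morphisms and all cohomological degrees in the Lefschetz range, though only for large $d$.

For \emph{nodal} complex hypersurfaces in $\PP^{2s}$ with $\dim H^{2s}(H,\mathbb{Q})>1$, the codimension bound of Corollary \ref{defect} is due to Kloosterman \cite{Klo13}, for $d\geq3$ if $s=2$ and for large $d$ in general. His argument is Hodge-theoretic. It relies on work of Otwinowska, who showed in \cite{Otw03} that Hodge loci of small codimension are explained by subvarieties of low degree when $d$ is large. Theorem \ref{main}(b) is a statement of the same kind.

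Several ideas in the proof have precedents. Perversity of the Fourier transform was used to stratify exponential sums in \cite{KL85,FK01}. Exceptional loci are bounded through a second moment in \cite{PS20}, and through high moments by Xu \cite{Xu17}; our tensor powers play the role of these moments. The dichotomy in Section 4 is modeled on the broad--narrow argument of Bourgain--Guth \cite{BG11}, and partitions into independent sets are used to bound the regularity of points in \cite{NT20}.

\section{The Gysin map and the Fourier transform}

\subsection{Notation and first reductions}
We may assume that $k$ is algebraically closed. Functors on sheaves are derived, and Tate twists are suppressed. For a bounded complex $K$ of $\Lambda$-modules, $\tp K$ denotes the largest $q$ with $H^q(K)\neq0$, or $-\infty$ if there is none. Put
\[
V_d=H^0(\PP^n,\cO(d)),\qquad d'=\lfloor d/\ell\rfloor,\qquad t=r+c+1=2\delta+2-\epsilon.
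\]
We compute codimensions in $V_d$. For a reduced closed $Y\subset\PP^n$, we write $h_Y$ for its Hilbert function.

Let $f\in V_d$, with zero scheme $i:H\ra\PP^n$. The section $f$ has a class $\cl(f)\in H^2_H(\PP^n,\Lambda)$, compatible with pullback \cite[Cycle, 2.1]{Del77}. Regard it as a morphism and complete it to a triangle
\[
\cJ_f\ra i_*\Lambda[-2]\xrightarrow{\cl(f)}\Lambda\xrightarrow{+1}.
\]
The maps \eqref{gysin} come from tensoring $\cl(f)$ with $\phi_!\Lambda$ and taking cohomology. For a locally closed $T\subset\PP^n$, set
\[
K_T(f)=R\Gamma_c(T,\phi_!\Lambda\otimes\cJ_f),\qquad K(f)=K_{\PP^n}(f).
\]
Then \emph{$H$ is $c$-exceptional if and only if $\tp K(f)\geq t$.} By Nakayama's lemma, $\tp K_T(f)$ does not change if we replace $\Lambda$ by $\FF_\ell$, and it is also insensitive to extending $\FF_\ell$. So from now on $\Lambda$ is a finite field of characteristic $\ell$.

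The complexes $K_T(f)$ are the stalks of a constructible complex on $V_d$ that commutes with base change, and the same holds if $T$ or $\phi$ moves in a family. If $T'\subset T$ is closed, there is a triangle
\begin{equation}\label{excision}
K_{T\setminus T'}(f)\ra K_T(f)\ra K_{T'}(f)\xrightarrow{+1}.
\end{equation}
The triangle defining $\cJ_f$ gives $\tp K_T(f)\leq2\dim\phi^{-1}(T)+2$. Hence
\begin{equation}\label{small}
\tp K_T(f)\leq 2\delta<t\quad\text{if }\dim\phi^{-1}(T)<\delta,\text{ and in particular if }\dim T<s.
\end{equation}

For $a\geq0$, let $S_a\subset\PP^n$ be the constructible set over which the fibers of $\phi$ have dimension at least $a$. Then $\dim S_a\leq r-2a$, and $2\dim X\leq r+m$. Clearly $s\leq\min(m,\delta)$. Suppose $Y$ is irreducible of dimension $s$ and $\dim\phi^{-1}(Y)\geq\delta$. By minimality of $s$, a component of $\phi^{-1}(Y)$ of dimension at least $\delta$ dominates $Y$. Therefore
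\begin{equation}\label{stratum}
Y\subset\overline{S_{\delta-s}},\qquad \dim S_{\delta-s}\leq r-2(\delta-s)=2s+1-c-\epsilon.
\end{equation}
This shows that $s\geq c-1+\epsilon$. It also shows that $s$ is the least $\sigma\in[0,\delta]$ with $\dim S_{\delta-\sigma}\geq\sigma$, so $s$ is unchanged by extending $k$.

\subsection{Subvarieties of dimension $s$}
Assume in this subsection that $s\geq1$. Call $T\subset\PP^n$ \emph{admissible} if it is a smooth irreducible locally closed subvariety of dimension $s$ on which every $R^j\phi_!\Lambda$ is lisse. Any irreducible subvariety of dimension $s$ has an admissible dense open subset.

\begin{lemma}\label{degenerate}
Let $T$ be admissible, and suppose that $\tp K_T(f)\geq t$. Then $\dim\phi^{-1}(T)\geq\delta$. Moreover, either $f|_T=0$, or $\epsilon=1$ and $\dv(f|_T)$ is divisible by $\ell$.
\end{lemma}

\begin{proof}
The first claim is \eqref{small}. The general fiber of $\phi$ over $T$ has dimension at most $\delta-s$, since otherwise some $(s-1)$-dimensional subvariety of $T$ would have preimage of dimension at least $\delta$. So the lisse sheaves $R^j\phi_!\Lambda|_T$ vanish for $j>2(\delta-s)$. It follows that one of them, say $\cM$, satisfies
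\[
\tp R\Gamma_c(T,\cM\otimes\cJ_f)\geq t-2(\delta-s)=2s+2-\epsilon.
\]
Suppose $f|_T\neq0$. Then $\dim (T\cap H)<s$, so this complex has no cohomology above degree $2s+1$, and in degree $2s+1$ its cohomology is the cokernel of
\[
H^{2s-2}_c(T\cap H,\cM)\ra H^{2s}_c(T,\cM).
\]
Thus $\epsilon=1$ and this map is not surjective. Its Poincar\'e dual is the map $H^0(T,\cM^\vee)\ra H^2_{T\cap H}(T,\cM^\vee)$ given by cup product with $\cl(f)$. Near a general point of a component of $\dv(f|_T)$, purity identifies the dual map with restriction of sections followed by multiplication by the multiplicity of the component. If any multiplicity were prime to $\ell$, the dual map would therefore be injective.
\end{proof}

\begin{lemma}\label{cost}
Let $Y\subset\PP^n$ be reduced and closed, of pure dimension $s$ and degree $\gamma$. Choose an admissible dense open subset $T_i$ in each component $Y_i$.
\begin{enumerate}
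\item[(a)] For every $j\geq0$, we have $h_Y(j)\geq\sum_{i=0}^{\min(\gamma-1,j)}\binom{j-i+s}{s}$.
\item[(b)] The constructible set $D=\{f\in V_d:\tp K_{T_i}(f)\geq t\text{ for all }i\}$ has codimension at least $h_Y(d)-\epsilon\gamma\binom{d'+s}{s}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A general linear projection $(x_0:\dots:x_s)$ is finite on $Y$ and generically \'etale of degree $\gamma$. A general linear form $x$ separates the points of a general fiber. By the Vandermonde determinant, $1,x,\dots,x^{\gamma-1}$ are linearly independent over $k[x_0,\dots,x_s]$ in the homogeneous coordinate ring of $Y$.

(b) If $\epsilon=0$, every element of $D$ vanishes on $Y$ by Lemma \ref{degenerate}. Let $\epsilon=1$. Write $\tilde Y_i$ for the normalization of $Y_i$ and $\gamma_i$ for the degree of $Y_i$. The linear map $V_d\ra\prod_iH^0(\tilde Y_i,\cO(d))$ has rank $h_Y(d)$. So it suffices to show that the image of $D$ in the $i$th factor has dimension at most $\gamma_i\binom{d'+s}{s}$.

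The quotient of two nonzero elements of this image is a rational function whose divisor on $T_i$ is divisible by $\ell$. Modulo $\ell$th powers, such functions form the finite group $H^1(T_i,\mu_\ell)$. The image is therefore covered by $\{0\}$ and finitely many sets $\{f_0w^\ell:w\in U\}$, where $f_0\neq0$ and $U$ is the vector space
\[
U=\{w\in k(Y_i)^\times:\ell\dv(w)+\dv(f_0)\geq0\text{ on }\tilde Y_i\}\cup\{0\}.
\]
Take a general linear projection $\tilde Y_i\ra\PP^s$ and a general point $z\in\PP^s$. The projection is \'etale at the $\gamma_i$ points above $z$, and $f_0$ is nonzero at them. Suppose a nonzero $w\in U$ vanished to order greater than $d'$ at all these points. Then the norm of $f_0w^\ell$ would be a nonzero form of degree $d\gamma_i$ on $\PP^s$ with multiplicity greater than $d\gamma_i$ at $z$, which is impossible. So $U$ injects into the sum of the spaces of $d'$-jets at these points, and $\dim U\leq\gamma_i\binom{d'+s}{s}$.
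\end{proof}

\subsection{The Fourier transform}
By \eqref{excision}, \eqref{small} and Lemma \ref{degenerate}, Theorem \ref{main}(b) follows from the assertion that
\begin{equation}\label{partb}
\codim\{f:\tp K(f)\geq t\text{ and }\tp K_L(f)<t\text{ for all $s$-planes }L\}>\tfrac54\beta.
\end{equation}
This and all our other claims are statements about dimensions of constructible sets. If $k$ has characteristic zero, spread $\phi$ out over a finitely generated subring $R\subset k$ containing $1/\ell$. The sets in question, and the sets $S_a$, spread out to constructible sets over $R$, compatibly with specialization. Their fiber dimensions are constant over a dense open subset of $\operatorname{Spec}R$. Specializing to a closed point there, \emph{we assume from now on that $k$ has characteristic $p>0$.}

Enlarge $\Lambda$ so that there is a nontrivial character $\psi:\FF_p\ra\Lambda^\times$. For a regular function $f$ on a variety, let $\cL_f$ be the pullback along $f$ of the Artin--Schreier sheaf attached to $\psi$. Recall that a bounded constructible complex $\cG$ lies in $\pD^{\leq\rho}$ if $\mathcal H^j(\cG)$ has support of dimension at most $\rho-j$ for all $j$.

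\begin{lemma}\label{fourier}
Let $V$ be a finite-dimensional vector space.
\begin{enumerate}
\item[(a)] If $\cG\in\pD^{\leq\rho}(V^*)$, then $\{f\in V:H^q_c(V^*,\cG\otimes\cL_f)\neq0\}$ has codimension at least $q-\rho$.
\item[(b)] If $\mu:\Sigma\ra V^*$ is separated of finite type, $\dim\Sigma\times_{V^*}\Sigma\leq\rho$, and $\cM$ is a constructible sheaf on $\Sigma$, then $\mu_!\cM\in\pD^{\leq\rho}(V^*)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) says that the Fourier--Deligne transform is right $t$-exact, which is well known \cite{KL85,Lau87}. The following argument works with our coefficients. The transform is left $t$-exact by Artin vanishing \cite[4.1.2]{BBD82}. Its inverse is again a Fourier transform \cite[1.2.2.1]{Lau87}, so it is also left $t$-exact, and a left adjoint of a left $t$-exact functor is right $t$-exact.

For (b), as in \cite[Section 3]{RS21}, the sheaf $R^j\mu_!\cM$ is supported where the fibers have dimension at least $j/2$. That locus has dimension at most $\rho-j$.
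\end{proof}

Let $\pi:C_d\ra\PP^n$ be the complement of the zero section in the line bundle $\cO(-d)$. We identify $C_d$ with the punctured Veronese cone in $V_d^*$, so each $f\in V_d$ is a function on $C_d$.

\begin{lemma}\label{kernel}
There is an isomorphism $\cJ_f\cong\pi_!\cL_f$.
\end{lemma}

\begin{proof}
Work with the universal $f$ over $\PP^n\times V_d$. The compactly supported direct image of $\cL_f$ from the whole line bundle is $i_*\Lambda[-2]$. Restriction to the zero section thus gives a triangle $\pi_!\cL_f\ra i_*\Lambda[-2]\ra\Lambda\xrightarrow{+1}$. The universal hypersurface is a smooth connected divisor, so by purity the second arrow is a scalar multiple of $\cl(f)$. On a line $\{z\}\times kf_0$ with $f_0(z)\neq0$, this arrow is the Fourier transform of the nonzero map $\Lambda_{\Aff^1}\ra\Lambda_{\{0\}}$. Hence the scalar is nonzero, and the lemma follows by base change.
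\end{proof}

Put $\hat X=X\times_{\PP^n}C_d$, and let $\hat X_T$ be its part over $T\subset\PP^n$. The lemma gives
\begin{equation}\label{expsum}
K_T(f)\cong R\Gamma_c(\hat X_T,\cL_f).
\end{equation}

\section{Proof of Theorem \ref{alldegrees}}

For the induction we need arbitrary complexes on $C_d$, including those not pulled back from $\PP^n$.

\begin{proposition}\label{pascal}
Let $c,d\geq1$ and $\cG\in\pD^{\leq\rho}(C_d)$. The set $E$ of $f\in V_d$ with $\tp R\Gamma_c(C_d,\cG\otimes\cL_f)=\rho+c$ has codimension at least $\binom{d+c-1}{d}$.
\end{proposition}

\begin{proof}
We may take $\rho=0$. We argue by induction on $c+d$, for all $n\geq 0$ at once. If $c=1$ or $d=1$, the bound is $c$ and follows from Lemma \ref{fourier}(a). Let $c,d\geq2$. If $n=0$, then $C_d$ is a curve and $E$ is empty, so let $n\geq1$.

For $f\in E$, put $\cF_f=\pi_!(\cG\otimes\cL_f)$. The fibers of $\pi$ have dimension one, so $\cF_f\in\pD^{\leq1}(\PP^n)$. Apply Lemma \ref{fourier}(a) to the pullback of $\cF_f$ to $C_1$, which lies in $\pD^{\leq2}$. In view of Lemma \ref{kernel}, for a general hyperplane $P$ the Gysin map
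\[
H^{q-2}(P,\cF_f)\ra H^q(\PP^n,\cF_f)
\]
is surjective for $q\geq2$ and injective for $q\geq3$. Since $\tp R\Gamma(\PP^n,\cF_f)=c\geq2$, we get
\begin{equation}\label{slice}
\tp R\Gamma(P,\cF_f)=c-2.
\end{equation}

Let $Z$ be an irreducible component of $\overline E$. The pairs $(f,P)\in Z\times\check\PP^n$ satisfying \eqref{slice} form a constructible set, which we have just seen is dense. So we can fix a general hyperplane $P=\{x_0=0\}$ and a dense open $Z^\circ\subset Z$, contained in $E$, on which \eqref{slice} holds. As $P$ is general, we may also assume that $\cG|_{\pi^{-1}(P)}\in\pD^{\leq-1}$. Consider the exact sequence
\[
0\ra V_{d-1}\xrightarrow{x_0}V_d\ra H^0(P,\cO(d))\ra0.
\]
By \eqref{slice} and the case $(c-1,d)$ on $P$, the image of $Z^\circ$ in $H^0(P,\cO(d))$ has codimension at least $\binom{d+c-2}{d}$.

Now fix $f_0\in Z^\circ$. Over $\PP^n\setminus P$, multiplication by $x_0$ identifies $C_d$ with $C_{d-1}$, and the function $x_0g$ with $g$ for each $g\in V_{d-1}$. Transport $\cG\otimes\cL_{f_0}$ along this identification and extend by zero, obtaining $\cG'\in\pD^{\leq0}(C_{d-1})$. For $f=f_0+x_0g$ there is a triangle
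\[
R\Gamma_c(C_{d-1},\cG'\otimes\cL_g)\ra R\Gamma(\PP^n,\cF_f)\ra R\Gamma(P,\cF_f)\xrightarrow{+1}.
\]
If $f\in Z^\circ$, the second and third terms have top degrees $c$ and $c-2$, so the first has top degree $c$. By the case $(c,d-1)$, the set of such $g$ has codimension at least $\binom{d+c-2}{d-1}$ in $V_{d-1}$. Adding the bounds for the image and the fibers gives
\[
\codim Z\geq\binom{d+c-2}{d}+\binom{d+c-2}{d-1}=\binom{d+c-1}{d}.\qedhere
\]
\end{proof}

Take $\cG=\pi^*\phi_!\Lambda$, which lies in $\pD^{\leq r+1}$ because $\dim S_a\leq r-2a$. By \eqref{expsum}, the proposition bounds the set where $\tp K(f)=r+1+c'$ for each $c'\geq c$. The bound increases with $c'$, so the inequality of Theorem \ref{alldegrees} follows.

If $X=\PP^{c-1}$, then $r=c-1$. For every $H$ containing $X$, the map \eqref{gysin} fails to be injective for $q=2c$. These $H$ have codimension $\binom{d+c-1}{d}$, so equality holds.\qed

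\section{Localizing an exceptional hypersurface}

Fix an algebraically closed field $\Omega\supset k$ of infinite transcendence degree. For $f\in V_d(\Omega)$, set
\[
\kappa(f)=\dim V_d-\trdeg(k(f)/k).
\]
The codimension of a constructible set defined over $k$ is the minimum of $\kappa$ on its $\Omega$-points. If $k\subset k'\subset\Omega$ and $f$ lies in a constructible set $D$ defined over $k'$, then
\begin{equation}\label{parameters}
\kappa(f)\geq\codim D-\trdeg(k'/k).
\end{equation}

In this section we assume that $s\geq1$ and $d\geq20m$, and we put
\[
\lambda=4m+2,\qquad e=\lfloor d/(10m)\rfloor-1.
\]
For a finite set $A\subset\PP^n(\Omega)$, let $B(A)$ be the common zero locus of the forms of degree $e$ that vanish on $A$. Thus $z\in B(A)$ exactly when evaluation at $z$, on forms of degree $e$, is a linear combination of the evaluations at points of $A$. Call $A$ \emph{independent} if the latter evaluations are linearly independent.

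\begin{theorem}\label{localization}
Let $f\in V_d(\Omega)$ satisfy $\tp K(f)\geq t$. Then there is a set $A$ of at most $(2\kappa(f)+1)/\lambda$ points of $\phi(X)(\Omega)$ such that $\tp K_{B(A)}(f)\geq t$.
\end{theorem}

We will prove this by cutting a power of $\hat X$ into pieces. The next lemma handles the coordinates that are well spread out.

\begin{lemma}\label{broad}
Let $k'\subset\Omega$ be an algebraically closed extension of $k$, and let $\Sigma\subset\hat X^M$ be locally closed and defined over $k'$. Suppose that for each point of $\Sigma$, the images in $\PP^n$ of its coordinates form a union of $\lambda-1$ independent sets. Then for all $f\in V_d(\Omega)$,
\[
\tp R\Gamma_c(\Sigma_\Omega,\cL_f^{\boxtimes M})\leq M(t-1)+\kappa(f)+\trdeg(k'/k).
\]
\end{lemma}

\begin{proof}
We first claim that a union of $2(\lambda-1)$ independent sets imposes independent conditions on $V_d$. Since $2(\lambda-1)(e+1)\leq d$, it is enough to find, for each independent set $A$ and each point $z$, a form of degree at most $e+1$ that vanishes on $A\setminus\{z\}$ but not at $z$. If $z\in A$ or $z\notin B(A)$, a form of degree $e$ will do. Otherwise, choose $y\in A$ occurring with nonzero coefficient in the expression for evaluation at $z$. A form of degree $e$ vanishing on $A\setminus\{y\}$ but not at $y$ is then nonzero at $z$. Multiply it by a linear form vanishing at $y$ but not at $z$. This proves the claim.

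Let $\mu:\Sigma\ra V_d^*$ send a tuple to the sum of the images of its coordinates in $C_d\subset V_d^*$. Then $\cL_f^{\boxtimes M}=\mu^*\cL_f$. By Lemma \ref{fourier} and \eqref{parameters}, it suffices to show that
\[
\dim\Sigma\times_{V_d^*}\Sigma\leq M(t-1).
\]
A point of this fiber product is a $2M$-tuple whose images in $C_d$, taken with signs, sum to zero. Divide the $2M$ indices into blocks according to the image in $\PP^n$. By the claim, the signed sum over each block is zero. In particular, each block has size $w\geq2$.

Since $s\geq1$, the fibers of $\phi$ have dimension at most $\delta-1$. So the $w$-fold fiber product of $X$ over $\PP^n$ has dimension at most $r+(w-2)(\delta-1)$. The lifts to $\hat X$ satisfy one linear relation and add $w-1$ to the dimension. A block of size $w$ therefore contributes at most
\[
r+1+(w-2)\delta\leq w(t-1)/2,
\]
because $r+1\leq t-1$ and $2\delta\leq t-1$. There are finitely many partitions into blocks, and for each of them the sizes add up to $2M$.
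\end{proof}

\begin{proof}[Proof of Theorem \ref{localization}]
We work over $\Omega$. Put $\kappa=\kappa(f)$ and $N=2\kappa+1$. Suppose to the contrary that
\begin{equation}\label{contrary}
\tp K_{B(A)}(f)\leq t-1\quad\text{for all }A\subset\phi(X)(\Omega)\text{ with }|A|\leq N/\lambda.
\end{equation}
By \eqref{expsum} and the K\"unneth formula,
\begin{equation}\label{kunneth}
\tp R\Gamma_c(\hat X^N,\cL_f^{\boxtimes N})=N\cdot\tp K(f)\geq Nt.
\end{equation}

Consider a point of $\hat X^N$, with images $z_1,\dots,z_N\in\PP^n$. We give each index $i$ in turn a label $a_i\in\{1,\dots,\lambda+1\}$. For $a\leq\lambda$, put
\[
B_a(i)=B(\{z_j:j<i,\ a_j=a\}).
\]
Let $a_i$ be the least $a\leq\lambda$ with $z_i\notin B_a(i)$, and let $a_i=\lambda+1$ if there is no such $a$. This labeling has the following properties.
\begin{enumerate}
\item For each $a\leq\lambda$, the points with label $a$ are distinct and form an independent set.
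\item We have $B_1(i)\supset\dots\supset B_\lambda(i)$, because a point $z_j$ with $j<i$ and $a_j=a+1$ lies in $B_a(j)\subset B_a(i)$. Hence, for $a\leq\lambda$, we have $a_i>a$ if and only if $z_i\in B_a(i)$.
\item For $a<\lambda$, the label $a+1$ occurs at most as often as the label $a$, since the evaluations at its points are independent and lie in the span of those with label $a$. So the label $\lambda$ occurs at most $N/\lambda$ times.
\end{enumerate}
On the locus where $a_1,\dots,a_{i-1}$ are fixed, the span defining $B_a(i)$ has constant dimension by (1). By (2), the condition $a_i>a$ is therefore closed on that locus. So the sets on which all labels are fixed are locally closed, and they arise from $\hat X^N$ by successive decompositions into an open set and its closed complement. By excision and \eqref{kunneth}, one of these sets $S$ satisfies
\begin{equation}\label{piece}
\tp R\Gamma_c(S,\cL_f^{\boxtimes N})\geq Nt.
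\end{equation}

Let $I$, $I_\lambda$ and $J$ be the sets of indices whose labels on $S$ are less than, equal to, and greater than $\lambda$. Put $u=|I_\lambda|\leq N/\lambda$. We examine a nonempty fiber of the projection $S\ra\hat X^{I_\lambda}$ over an $\Omega$-point. Let $k'$ be the algebraic closure in $\Omega$ of $k(z_i:i\in I_\lambda)$, so that $\trdeg(k'/k)\leq mu$.

The coordinates in $J$ have no influence on the other labels. By (2), the only condition on the coordinate $j\in J$ is that $z_j\in B_\lambda(j)$, and $B_\lambda(j)$ is constant on the fiber. Thus the fiber is a product
\[
\Sigma_\Omega\times\prod_{j\in J}\hat X_{B_\lambda(j)},
\]
where $\Sigma\subset\hat X^I$ is locally closed and defined over $k'$. By (1), Lemma \ref{broad} applies to $\Sigma$, and \eqref{contrary} applies to each of the other factors. By the K\"unneth formula, the fiber has no compactly supported cohomology with coefficients in $\cL_f^{\boxtimes N}$ above degree
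\[
(N-u)(t-1)+\kappa+mu.
\]
The base $\hat X^{I_\lambda}$ has cohomological dimension at most
\[
2u(\dim X+1)\leq u(r+m+2)\leq u(t-1)+(m+1)u.
\]
The Leray spectral sequence now gives
\[
\tp R\Gamma_c(S,\cL_f^{\boxtimes N})\leq N(t-1)+\kappa+(2m+1)u\leq N(t-1)+\kappa+N/2<Nt,
\]
which contradicts \eqref{piece}.
\end{proof}

\section{Proof of Theorem \ref{main}}

We keep the notation of Section 4, and now assume that $d\geq(11m)^{s+1}$. Let $f\in V_d(\Omega)$ satisfy $\tp K(f)\geq t$ and $\kappa:=\kappa(f)\leq\frac54\beta$. We will show that $\tp K_L(f)\geq t$ for some $s$-plane $L$, and that $\kappa$ satisfies the bound in (a). This gives both \eqref{partb} and (a).

We begin with some numerical estimates. Put $b=\binom{d+s}{s}$. Since $d\geq121s$, we have $b\geq122$, $\frac{s}{d+s}\leq\frac1{121}$, and $\binom{d'+s}{s}\leq\frac{d/2+1}{d+1}\,b\leq0.51\,b$. Therefore
\begin{equation}\label{numerics}
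\beta\geq0.49\,b>59,\qquad b-\binom{d-1+s}{s}=\frac{s}{d+s}\,b\leq\frac{\beta}{50}.
\end{equation}
We also have $e+1\geq(11m)^s\geq11$, so that $d+1\leq10m(e+2)\leq11m(e+1)$. It follows that $b\leq(11m)^s\binom{e+s}{s}$. Using $s\leq m$, we obtain
\begin{equation}\label{room}
\frac{2\kappa+1}{\lambda}\leq\frac{3b}{4m+2}\leq\frac{b}{s+1}<\frac{e+s+1}{s+1}\binom{e+s}{s}=\binom{e+s+1}{s+1}.
\end{equation}

Take $A$ as in Theorem \ref{localization} and put $B=B(A)$. Let $k'$ be the algebraic closure of $k(A)$ in $\Omega$. Then $B$ is defined over $k'$, and
\begin{equation}\label{fewparameters}
\trdeg(k'/k)\leq m|A|<(2\kappa+1)/4.
\end{equation}
By \eqref{room}, $h_B(e)\leq|A|<\binom{e+s+1}{s+1}$. A closed set of dimension greater than $s$ has a finite linear projection onto a projective space of dimension at least $s+1$, so this forces $\dim B\leq s$.

Let $Y$ be minimal among the unions of irreducible components of $B$ with $\tp K_Y(f)\geq t$. For a component $Y_i$ of $Y$, let $Y_i'$ be the complement in $Y$ of the other components. Minimality and \eqref{excision} give $\tp K_{Y_i'}(f)\geq t$. By \eqref{small}, $Y_i$ has dimension $s$. Choose an admissible dense open $T_i\subset Y_i'$ defined over $k'$. Then \eqref{excision} and \eqref{small} show that $\tp K_{T_i}(f)\geq t$. So $f$ lies in the set $D$ of Lemma \ref{cost}, which is defined over $k'$.

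Let $\gamma$ be the degree of $Y$. If $\gamma>e$, Lemma \ref{cost}(a) would give $h_Y(e)\geq\binom{e+s+1}{s+1}$. Hence $\gamma\leq e\leq d/2$. By both parts of Lemma \ref{cost},
\[
\codim D\geq\sum_{i=0}^{\gamma-1}\left(\binom{d-i+s}{s}-\epsilon\binom{d'+s}{s}\right),
\]
and every term of this sum is nonnegative. Suppose that $\gamma\geq2$. The first two terms and \eqref{numerics} give $\codim D\geq1.98\,\beta$. Then \eqref{parameters} and \eqref{fewparameters} give
\[
\tfrac32\kappa>1.98\,\beta-\tfrac14.
\]
This is incompatible with $\kappa\leq\frac54\beta$ and $\beta>59$. So $\gamma=1$, and $Y$ is an $s$-plane $L$ with $\tp K_L(f)\geq t$.

It remains to count the parameters of $L$. By \eqref{small} and \eqref{stratum}, $L$ lies in $\overline{S_{\delta-s}}$, which is defined over $k$ and has dimension at most $m'=2s+1-c-\epsilon$. Every $s$-plane in this set is spanned by $s+1$ points of the set, in a family of ways of dimension $(s+1)s$. So these planes form a family of dimension at most $(s+1)(m'-s)$. Thus $L$ is defined over an algebraically closed field $k''$ with
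\[
\trdeg(k''/k)\leq(s+1)(s+1-c-\epsilon).
\]
Choose an admissible dense open $T\subset L$ over $k''$. As before, $\tp K_T(f)\geq t$. By Lemma \ref{cost}, $f$ lies in a constructible set of codimension at least $\beta$ defined over $k''$. Now \eqref{parameters} gives $\kappa\geq\beta-(s+1)(s+1-c-\epsilon)$, as required.\qed

\begin{remark}
Theorem \ref{localization} also gives the correct power of $d$ under the weaker hypothesis $d\geq20m$. Indeed, $\dim B(A)\geq s$ by \eqref{small}, so $|A|\geq\binom{e+s}{s}$. Hence $\codim Z_{c,d}\geq(2m+1)\binom{e+s}{s}$ whenever $s\geq1$ and $d\geq20m$.
\end{remark}

\section{Sharpness of the bounds}

\begin{proposition}\label{sharp}
Let $d\geq3$, $n>m\geq1$, $b\geq0$ and $1\leq c\leq m+1$. Let $\phi$ be the projection $\Aff^m\times\Aff^b\ra\Aff^m\subset\PP^n$, where $\Aff^m$ is embedded linearly. Then $r=m+2b$, $m=2s+1-c-\epsilon$, and
\[
\codim Z_{c,d}\leq\beta-(s+1)(s+1-c-\epsilon).
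\]
\end{proposition}

Every triple $(r,c,s)$ with $s\geq1$ that occurs for some morphism occurs here. Indeed, the inequalities $c-1+\epsilon\leq s\leq\delta$ allow us to take $m=2s+1-c-\epsilon$ and $b=\delta-s$.

\begin{proof}
The values of $r$ and $s$ are immediate from the definitions. The factor $\Aff^b$ shifts $r$ and all cohomological degrees by $2b$, so we may take $b=0$. Then $t=m+c+1=2s+2-\epsilon$. Since $K(f)$ depends only on the restriction of $f$ to the closure $\PP^m$ of $X$, we work with forms on $\PP^m$. Choose coordinates $y_0,\dots,y_s,x_1,\dots,x_{m-s}$ with $X=\{y_0\neq0\}$. Let $L=\{x=0\}$, and let $W$ be the space of forms of degree $d$ vanishing on $L$. For a nonzero $g\in k[y]_{d'}$, put
\[
f_g=\epsilon\, y_0^{d-\ell d'}g^\ell.
\]

We first check that $H^t(K_L(f_g))\neq0$. If $\epsilon=0$, this group is the top compactly supported cohomology of the $(s+1)$-dimensional variety $\hat X_L$. If $\epsilon=1$, the class of $f_g$ on $X\cap L=\Aff^s$ is divisible by $\ell$. The Gysin map to $H^{2s}_c(\Aff^s,\Lambda)$ is then zero, and its cokernel injects into $H^{2s+1}(K_L(f_g))$.

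Since $d\geq2$, the evaluation map $\hat X\setminus\hat X_L\ra W^*$ is injective on points. Apply Lemma \ref{fourier} to it with $\cM=\cL_{f_g}$. We find that $\tp K_{\PP^m\setminus L}(f_g+w)\leq m+1<t$ for general $w\in W$. By \eqref{excision}, $H^t(K(f_g+w))\neq0$.

The substitutions $x_i\mapsto x_i+l_i(y)$, with $l_i$ linear, preserve $X$. So the general point in the image of the map
\[
\Psi(l,g,w)=(f_g+w)(y,x+l(y))
\]
is $c$-exceptional. Here we omit the variable $g$ if $\epsilon=0$. The dimension of the target of $\Psi$ exceeds that of the source by $\beta-(s+1)(m-s)$, and $m-s=s+1-c-\epsilon\leq s$. It therefore suffices to find a point at which $d\Psi$ is injective.

Take $l=0$, $g=y_0^{d'}$ and $w=\sum_{i=1}^{m-s}x_iy_i^{d-1}$. The differential maps the $w$-directions isomorphically onto $W$. Modulo $W$ it is
\[
(\dot l,\dot g)\longmapsto\sum_{i=1}^{m-s}\dot l_i\,y_i^{d-1}+\epsilon\,\ell\,y_0^{d-d'}\dot g.
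\]
For $d\geq3$, the monomials $y_jy_i^{d-1}$ with $0\leq j\leq s$ and $1\leq i\leq m-s$ are distinct and not divisible by $y_0^2$, while $d-d'\geq2$. So the differential is injective.
\end{proof}

\begin{proof}[Proof of Corollary \ref{defect}]
The hypersurfaces containing an $s$-plane form an irreducible closed set $\Pi$. Here $\epsilon=0$, and the preceding proof applies equally to $X=\PP^m$. It shows that $\Pi\subset Z_{c,d}$ and that $\Pi$ has the stated codimension. By Theorem \ref{main}(b), every component of $Z_{c,d}$ of codimension at most $\frac54\binom{d+s}{s}$ is contained in $\Pi$.
\end{proof}

Finally, we show that the hypothesis on $d$ in Theorem \ref{main} cannot be replaced by one that is independent of $m$.

\begin{proposition}\label{cones}
Fix $d\geq3$, and let $\phi$ be the identity of $\PP^m$ with $m=2s\geq2$. Then $\codim Z_{1,d}\leq\binom{d+m-1}{d-1}$. For large $m$, this is smaller than the number $\binom{d+s}{s}-s(s+1)$ in Theorem \ref{main}(a).
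\end{proposition}

\begin{proof}
The cones with a fixed vertex have codimension $\binom{d+m-1}{d-1}$. A general one is a cone $H$ over a smooth hypersurface $H_0\subset\PP^{m-1}$. The complement of the vertex in $H$ is an $\Aff^1$-bundle over $H_0$, so $H^m(H,\Lambda)\cong H^{m-2}(H_0,\Lambda)$. This space has dimension at least two because $d\geq3$. Thus \eqref{gysin} is not injective for $q=m+2$, and $H$ is $1$-exceptional. As $m$ grows, the first number in the statement has order $m^{d-1}$ and the second has order $m^d$.
\end{proof}

\end{document}
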